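\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\up}{u_{\mathrm{p}}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A fixed point construction of spinodal decomposition\\ and coarsening fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
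\noindent
Scheel showed that the Cahn-Hilliard equation has modulated fronts which invade an unstable constant state at the linear spreading speed, possibly in several stages, and fronts which double the wavelength of a periodic pattern. We give a simpler proof of these results. Fronts are obtained from fixed points of a compact map on the whole line. The invaded state is the only fixed point with a certain cyclic symmetry, so it persists under a perturbation that lowers the energy in the wake. A priori bounds come from inspecting extrema at a fixed time. The proof needs no Galerkin approximation, Morse indices, Conley index, or connection matrices.
\end{abstract}

{\small
\noindent{\bf Running head:} A fixed point construction of fronts

\noindent{\bf Keywords:} Cahn-Hilliard equation, invasion fronts, coarsening, Leray-Schauder degree
}

\section{Introduction and main results}

This paper concerns fronts in the Cahn-Hilliard equation
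\begin{equation}\label{e:ch}
u_t=-(u_{xx}-G'(u))_{xx},\qquad G(u)=\tfrac14u^4-\tfrac12u^2,\qquad x\in\R.
\end{equation}
We fix a mass $|m|<1/\sqrt3$ and write $\alpha=1-3m^2>0$. The state $u\equiv m$ is then unstable. A localized disturbance spreads into it and deposits a periodic pattern, which is in turn replaced by coarser ones.

Linear predictions for the speed and the wavelength are derived in van Saarloos's review \cite{vS}, which asks whether the invasion can be coherent. Scheel \cite{Sch} answered this by constructing fronts that are time-periodic in a comoving frame. Unlike the fronts near onset in \cite{CE,EW}, these are not small. His proof builds on \cite{FSV,Sch06}. It treats the front equation as an ill-posed evolution in space, truncates it in Fourier modes, and proves weighted $H^{-1}$ estimates uniformly in the truncation. It then follows Morse indices along the branches of equilibria and evaluates connection matrices for the Conley index, in part on a quotient by the circle. We know of no other proof. See \cite{BBV} for a Floer theory of traveling waves and \cite{AHS} for a recent survey of invasion.

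Our argument has three parts.
\begin{itemize}
\item We cut off the nonlinearity and add a term, supported ahead of the front, that pulls the solution toward a given profile $\phi$. Solutions on the whole line are then fixed points of a compact map, and the energy in their wake is at most that of $\phi$.
\item The invaded state minimizes the energy among functions whose period is $q$ times shorter than that of the front, with $q$ prime. When $\phi$ is this state, it is therefore the only fixed point with $\Z_q$ symmetry. The degree around it is $1$ modulo $q$, so it persists when $\phi$ is moved downhill. Translates of the perturbed solutions converge to a front.
\item The cutoff is removed by an elementary pointwise estimate.
\end{itemize}

Several ideas are borrowed. From \cite{Sch} we take the Lyapunov function and the conserved quantity, the use of the dissipation in a priori bounds, and the spectral reason for critical decay. We prove what we need of these. The added term is modeled on directional quenching \cite{GS,MS} and on Floer's continuation equations \cite{Fl}. Degree theory was used for traveling waves in \cite{BNS}, and compactness in weighted norms in \cite{Ma}. Connecting orbits are produced from perturbed fixed points in \cite{DH}. The congruence for the degree is a classical extension of Borsuk's theorem \cite{KZ,Nu}.

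Apart from textbook facts on degree and parabolic regularity, we quote two results. One is the description of the periodic equilibria by Grinfeld and Novick-Cohen, on which the statements in \cite{Sch} also rest. The other is the {\L}ojasiewicz-Simon inequality, which serves only to fix the asymptotic phase of a front.

\subsection{Periodic equilibria}

Let $\av{\cdot}$ denote the mean over a period. Let $\M_\ell$ be the set of $\ell$-periodic $H^1_{\mathrm{loc}}$ functions with mean $m$, and let
\[
V(v)=\av{\tfrac12v_x^2+G(v)}
\]
be the energy per unit length. An \emph{equilibrium} is a periodic function of mean $m$ for which $v_{xx}-G'(v)$ is constant. The equilibria in $\M_\ell$ are the critical points of $V$ on $\M_\ell$. Each is even about its extrema, so the nonconstant ones correspond to monotone solutions of the Neumann problem on half a minimal period. Put $L_{\min}=2\pi/\sqrt\alpha$.

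\begin{Proposition}[Grinfeld and Novick-Cohen \cite{GN1,GN2}]\label{p:gn}
Up to translation, the nonconstant equilibria form one smooth branch, which bifurcates from $m$ at minimal period $L_{\min}$. Along the branch, the minimal period either increases strictly to infinity, or first decreases strictly to a positive value and then increases strictly to infinity.
\end{Proposition}

The first case occurs in the \emph{unstable regime} $|m|<1/\sqrt5$, the second in the \emph{transitional regime} $|m|>1/\sqrt5$. The following facts are proved in the Appendix.

\begin{Lemma}\label{l:eq}
\begin{enumerate}
\item[(i)] Each $\M_\ell$ contains finitely many equilibria up to translation.
\item[(ii)] If an equilibrium $v$ has minimal period $\ell$ and $V(v)<V(m)$, then its translates are exactly the minimizers of $V$ on $\M_\ell$. Such a $v$ exists when $\ell>L_{\min}$.
\item[(iii)] The constant $m$ minimizes $V$ on $\M_\ell$ if $(2\pi/\ell)^2\geq1-m^2$.
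\end{enumerate}
\end{Lemma}

We write $\up(\cdot;\ell)$ for the equilibrium in (ii), without distinguishing translates. As a minimizer it is stable under $\ell$-periodic perturbations, so it is the stable pattern called $\up$ in \cite{Sch}.

\subsection{The linear spreading speed}

In the frame $\xi=x-st$, the linearization at $m$ has the solutions $\rme^{\lambda(\nu)t+\nu\xi}$ with
\begin{equation}\label{e:disp}
\lambda(\nu)=s\nu-\alpha\nu^2-\nu^4 .
\end{equation}
At the linear spreading speed, $\lambda(\nu)=\rmi\omega_\lin$ has a double root $\nu_\lin=-\eta_\lin+\rmi\kappa_\lin$. The values are \cite{vS}
\begin{equation}\label{e:lin}
\eta_\lin^2=\frac{\sqrt7-1}{24}\,\alpha,\quad
\kappa_\lin^2=\frac{\sqrt7+3}{8}\,\alpha,\quad
s_\lin=4\eta_\lin(\alpha+8\eta_\lin^2),\quad
\omega_\lin=8\eta_\lin\kappa_\lin^3 .
\end{equation}
The selected wavenumber is $k_\lin=\omega_\lin/s_\lin$, and the selected period is $L_\lin=2\pi/k_\lin$. From $k_\lin^2=0.586\ldots\alpha$ we get
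\begin{equation}\label{e:k}
\tfrac{7}{12}\,\alpha<k_\lin^2<\alpha,\qquad\text{and so}\qquad L_{\min}<L_\lin<2L_{\min}.
\end{equation}

\subsection{Existence of invasion and coarsening fronts}

Given $s,L>0$, put $T=L/s$ and $\omega=2\pi/T$. The functions $u_*(x-st,\omega t)$ with $u_*$ $2\pi$-periodic in its second argument are those that satisfy
\begin{equation}\label{e:per}
u(t+T,x+L)=u(t,x).
\end{equation}
A \emph{front} with speed $s$ and period $L$ is a solution of \eqref{e:ch} and \eqref{e:per}, bounded with all derivatives, such that
\[
u(t,x)-v_\pm(x)\to0\quad\text{as }\xi=x-st\to\pm\infty,\text{ uniformly in }t,
\]
for two equilibria $v_\pm\in\M_L$. We say that it \emph{invades} $v_+$ and \emph{leaves} $v_-$.

The next two notions are those of \cite{Sch}; in both, $s=s_\lin$ and $L=L_\lin$. A \emph{critical invasion front} invades $m$, leaves $\up(\cdot;L_\lin)$, and satisfies
\begin{equation}\label{e:decay}
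|u(t,x)-m|\leq C\xi\,\rme^{-\eta_\lin\xi}\qquad\text{for }\xi\geq1 .
\end{equation}
A \emph{split invasion front} consists of fronts $u^1,\dots,u^N$, $N\geq2$, and distinct equilibria $v_0=m$, $v_1,\dots,v_N=\up(\cdot;L_\lin)$, such that $u^i$ invades $v_{i-1}$ and leaves $v_i$, and $u^1$ satisfies \eqref{e:decay}.

\begin{Theorem}[critical invasion fronts]\label{t:1}
A critical invasion front exists whenever $m$ minimizes $V$ on $\M_{L_\lin/2}$. This is the case for $|m|\leq\sqrt2/3$, and also whenever $m$ and $\up(\cdot;L_\lin)$ are the only equilibria in $\M_{L_\lin}$.
\end{Theorem}

Note that $\sqrt2/3>1/\sqrt5$. The threshold $m_*$ of \cite[Theorem 1]{Sch} is the mass at which further equilibria appear in $\M_{L_\lin}$, so the whole range $|m|<m_*$ is covered.

\begin{Theorem}[the full spinodal range]\label{t:2}
For every $|m|<1/\sqrt3$ there is a critical invasion front or a split invasion front.
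\end{Theorem}

\begin{Theorem}[period-doubling fronts]\label{t:3}
Let $v_+$ be a nonconstant minimizer of $V$ on $\M_\ell$. For every $s>0$, there is a front with speed $s$ and period $2\ell$ that invades $v_+$ and leaves $\up(\cdot;2\ell)$.
\end{Theorem}

These contain Theorems 2 and 3 of \cite{Sch}. In the latter, the invaded pattern is the unique stable equilibrium in $\M_\ell$, and is therefore a minimizer.

\medskip
\noindent\emph{Outline:} Section \ref{s:2} sets up the modified equation and proves the estimates. Section \ref{s:3} contains the degree argument. Theorems \ref{t:1} and \ref{t:2} are completed in Section \ref{s:4}, and Theorem \ref{t:3} in Section \ref{s:5}. Section \ref{s:6} records what remains open.

\section{Modulated waves and a priori bounds}\label{s:2}

Fix $s,L>0$. Let $\B$ be the space of bounded measurable functions satisfying \eqref{e:per}. The restriction of $g\in\B$ to the line $x-st=\xi$ is the $T$-periodic function $g[\xi](t)=g(t,\xi+st)$, and $\av{g}(\xi)$ denotes its mean. Then
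\begin{equation}\label{e:av}
\av{g_x}=\av{g}',\qquad\av{g_t}=-s\av{g}'.
\end{equation}

\subsection{The linear equation and regularity}

For $c\in\R$ and $f\in\B$, consider
\begin{equation}\label{e:L}
v_t+v_{xxxx}+cv_{xx}=f_{xx},\qquad\av{sv-(v_{xx}+cv-f)_x}=0 .
\end{equation}
The first equation makes the average in the second constant, and the second fixes that constant. Expand $v[\xi]=\sum_jv_j(\xi)\rme^{\rmi j\omega t}$, and $f$ likewise. Each $v_j$ solves an ODE with constant coefficients, where for $j=0$ we use the second equation. The transfer functions from $f_j$ to $v_j$ are
\[
\hat K_j(\nu)=\frac{\nu^2}{\nu^4+c\nu^2-s\nu+\rmi j\omega}\quad(j\neq0),\qquad
\hat K_0(\nu)=\frac{\nu}{\nu^3+c\nu-s},
\]
and their poles are the characteristic roots of these ODEs.

\begin{Lemma}\label{l:green}
Suppose that no $\hat K_j$ has a pole on $\rmi\R$. Then \eqref{e:L} has a unique solution with property \eqref{e:per} for which $\|v[\xi]\|_{L^2}$ is bounded. There is a bounded function $h$, decaying exponentially at $\pm\infty$, such that
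\begin{equation}\label{e:conv}
\|v[\xi]\|\leq\int_\R h(\xi-\zeta)\,\|f[\zeta]\|\,\rmd\zeta
\end{equation}
in the norms of both $L^2(\R/T\Z)$ and $H^1(\R/T\Z)$. If there are no poles in $-\eta<\Re\nu<0$ and those on $\Re\nu=-\eta$ are at most double, then $h(\xi)\leq C(1+|\xi|)\rme^{-\eta\xi}$.
\end{Lemma}

\begin{proof}
The only bounded solution of the $j$th ODE is $v_j=K_j*f_j$, with
\[
K_j(\xi)=\frac1{2\pi\rmi}\int_{\rmi\R}\hat K_j(\nu)\rme^{\nu\xi}\,\rmd\nu .
\]
Put $h=\sup_j|K_j|$. Then \eqref{e:conv} follows from Minkowski's inequality and Parseval's identity.

To estimate $h$, fix any strip $|\Re\nu|\leq A$. For large $|\nu|$ in the strip, the denominator of $\hat K_j$, $j\neq0$, has real part at least $|\nu|^4/2$. For bounded $\nu$ and large $|j|$, it has large imaginary part. Hence $|\hat K_j|\leq C/(1+|\nu|^2)$ in the strip for all large $|j|$. Moving the contour gives $|K_j(\xi)|\leq C\rme^{-A|\xi|}$, uniformly in those $j$. Each of the finitely many other $K_j$ is a sum of residues, taken in $\Re\nu<0$ for $\xi>0$ and in $\Re\nu>0$ for $\xi<0$. Both claims on $h$ follow.
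\end{proof}

For $c=0$ there are no poles on $\rmi\R$. In this case we write $v=\K f$.

\begin{Lemma}\label{l:reg}
We have $\|\K f\|_\infty\leq C\|f\|_{L^{5/2}(0,T;L^\infty(\R))}$. The operator $\K$ maps bounded subsets of $\B$ to equicontinuous sets. Bounds on $f,\dots,\partial_x^nf$ give a bound on $\partial_x^{n+1}\K f$.
\end{Lemma}

\begin{proof}
Let $\Gamma$ be the fundamental solution of $\partial_t+\partial_x^4$. It is smooth and rapidly decreasing in $x$ for $t>0$, with $\|\partial_x^n\Gamma(t,\cdot)\|_{L^1}=C_nt^{-n/4}$. Take a smooth $\chi(t)$ equal to $1$ for $t\leq\frac12$ and to $0$ for $t\geq1$. Since $(\partial_t+\partial_x^4)(\chi\Gamma)=\delta_0+\chi'\Gamma$, the function $v=\K f$ satisfies
\[
v=(\chi\Gamma_{xx})*f-(\chi'\Gamma)*v .
\]
The kernel $\chi'\Gamma$ is a Schwartz function. So the last term and each of its derivatives are bounded by $C\sup_\xi\|v[\xi]\|_{L^2}$, and by \eqref{e:conv} this is at most $C\|f\|_{L^{5/2}L^\infty}$. For the first term, the bound follows from H\"older's inequality, because $t^{-1/2}\in L^{5/3}(0,1)$. Equicontinuity follows from $\chi\Gamma_{xx}\in L^1(\R^2)$, and the gain of a derivative from $\chi\Gamma_{xxx}\in L^1(\R^2)$.
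\end{proof}

\subsection{A quenched equation and its Lyapunov function}

Fix a smooth nondecreasing function $a(\xi)$ with $a=0$ for $\xi\leq0$ and $a=1$ for $\xi\geq1$. Let $\phi\in\M_L$ be smooth and let $R>\max\{1,\|\phi\|_\infty\}$. Choose a smooth, odd, nondecreasing cutoff $\sigma$ with $|\sigma(z)|\leq|z|$, such that $\sigma(z)=z$ on $[-R,R]$ and $\sigma$ is constant for $z\geq2R$. Set
\[
G_R(u)=\int_0^u(\sigma^3-\sigma)\,\rmd z,\qquad
W(x,u)=\int_{\phi(x)}^u(\sigma(z)-\phi(x))\,\rmd z .
\]
Then $G_R\geq-\frac14$, and $W>0$ except at $u=\phi(x)$, where $W=0$. Moreover $G_R+W$ is convex in $u$, since its derivative is $\sigma^3-\phi$.

We replace $G$ by $G_R+a(x-st)W$, whose derivative is the bounded function
\[
f(t,x,u)=\sigma(u)^3-\sigma(u)+a(x-st)\big(\sigma(u)-\phi(x)\big).
\]
The \emph{quenched equation} for $u\in\B$ is
\begin{equation}\label{e:Q}
u_t=-w_x,\qquad w=\theta_x,\qquad\theta=u_{xx}-f(t,x,u),\qquad\av{su-w}=sm .
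\end{equation}
It is equivalent to $u=m+\K f(\cdot,\cdot,u)$. Applying Lemma \ref{l:reg} repeatedly, and using the equation for time derivatives, we see that all derivatives of a solution are bounded. For fixed $R$, these bounds depend only on bounds for $\phi$ and its derivatives.

The \emph{profile} of $u$ at $\xi$ is the $L$-periodic function
\[
U(\xi)(x)=u\big((x-\xi)/s,\,x\big).
\]
It is the restriction of $u$ to the line $x-st=\xi$, now parametrized by $x$. The time translate $u(t-\zeta/s,x)$ has the profiles $U(\xi+\zeta)$. Define
\[
E(\xi)=\big\langle\tfrac12u_x^2+G_R(u)+aW(x,u)+\tfrac1s(u_xu_t+\theta w)\big\rangle,
\]
together with $V_-(v)=\av{\frac12v_x^2+G_R(v)}$ and $V_+(v)=V_-(v)+\av{W(x,v)}$.

\begin{Lemma}\label{l:E}
Every solution of \eqref{e:Q} satisfies
\begin{equation}\label{e:E}
E'=\tfrac1s\av{w^2}+a'\av{W}\geq0 .
\end{equation}
Every limit point $v$ of $U(\xi)$ as $\xi\to\pm\infty$ is a critical point of $V_\pm$ on $\M_L$, with $V_\pm(v)=E(\pm\infty)$. Furthermore,
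\begin{equation}\label{e:Eb}
-\tfrac14\leq E(-\infty)\leq E(+\infty)\leq V(\phi).
\end{equation}
\end{Lemma}

\begin{proof}
Since $-\theta u_t=(\theta w)_x-w^2$, we have
\[
\partial_t\big(\tfrac12u_x^2+G_R+aW\big)=(u_xu_t+\theta w)_x-w^2-sa'W .
\]
Averaging with \eqref{e:av} gives \eqref{e:E}. As $E$ is bounded, $\av{w^2}$ is integrable.

Let $\xi_n\to\pm\infty$. Along a subsequence, $u(t-\xi_n/s,x)$ converges locally with all derivatives to a solution of \eqref{e:Q} in which $a$ is the constant $a(\pm\infty)$ and $w\equiv0$. The limit is independent of $t$, hence $L$-periodic. It has mean $m$ and constant $\theta$. So it is a critical point of $V_\pm$, at which $E$ reduces to $V_\pm$.

Finally, $V_-\geq-\frac14$. Since $V_+$ is convex, its critical points are minimizers, and so $E(+\infty)\leq V_+(\phi)=V(\phi)$.
\end{proof}

\subsection{Bounds independent of the cutoff}

\begin{Proposition}\label{p:ap}
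Solutions of \eqref{e:Q} satisfy $\|u\|_\infty\leq C$, where $C$ depends on $m$, $s$, $L$ and a bound for $\|\phi\|_{C^1}$, but not on $R$.
\end{Proposition}

\begin{proof}
All constants below have this dependence. Put $b(t)=1+\|w(t,\cdot)\|_{L^2(\R)}$. By \eqref{e:E} and \eqref{e:Eb},
\begin{equation}\label{e:b}
\int_0^Tb(t)^2\,\rmd t\leq C .
\end{equation}
In Steps 1--3 we fix a time $t$ with $b(t)<\infty$. We use that $|f-\sigma(u)^3|\leq|\sigma(u)|+C$.

\emph{Step 1: points where $u$ is bounded.} The form $u\,\rmd x-w\,\rmd t$ is closed. Its integral along the segment from $(t-T,x)$ to $(t,x+L)$ is $T\av{su-w}=Lm$. Integrating through the corner $(t,x)$ instead gives
\[
\int_x^{x+L}(u(t,y)-m)\,\rmd y=\int_{t-T}^tw(t',x)\,\rmd t' .
\]
By \eqref{e:b}, the right side is bounded in $L^2(\R)$ as a function of $x$. So it is at most $C$ in modulus somewhere in each unit interval. Hence every interval of length $L+1$ contains a point where $|u|\leq C_1$, for some $C_1>0$. Call such points good.

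\emph{Step 2: a bound on $\theta$.} Given $x_0$, choose a good point $x_1$ within $L+1$ of it, and good points $x_\pm$ with $1\leq\pm(x_\pm-x_1)\leq L+2$. The function $u+3C_1(x-x_1)^2$ is at most $C_1$ at $x_1$ and at least $2C_1$ at $x_\pm$. Its minimum over $[x_-,x_+]$ is thus attained at an interior point $z$, where $u\leq C_1$ and $u_{xx}\geq-6C_1$. At $z$ we have $f\leq C$, and therefore $\theta\geq-C$. Since $\theta_x=w$ and $|z-x_0|\leq2L+3$, it follows that $\theta(t,x_0)\geq-Cb(t)$. The same argument with signs reversed gives
\[
\|\theta(t,\cdot)\|_\infty\leq Cb(t).
\]

\emph{Step 3: a bound on $f$.} At a maximum point of $u(t,x)-\varepsilon x^2$ we have $f=u_{xx}-\theta\leq2\varepsilon+Cb(t)$. Letting $\varepsilon\to0$, we find that $S=\sup_x\sigma(u(t,x))$ satisfies $S^3-|S|\leq Cb(t)$. The infimum is treated in the same way. Thus $|\sigma(u)|^3\leq Cb(t)$, and
\[
\|f(t,\cdot,u(t,\cdot))\|_\infty\leq Cb(t).
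\]

\emph{Step 4: a bound on $u$.} Let $A=\|u\|_\infty$. We also have $|f|\leq C(1+A)^3$, so that $|f|^{5/2}\leq Cb(t)^2(1+A)^{3/2}$. Lemma \ref{l:reg} and \eqref{e:b} now give $A\leq|m|+C(1+A)^{3/5}$. Hence $A\leq C$.
\end{proof}

\subsection{Convergence to equilibria}

We use the {\L}ojasiewicz-Simon inequality \cite{Si} in the form of \cite[Theorem 1]{FM}: if a real analytic function $\mathcal V$ on a Hilbert space has a critical point $v$ whose Hessian is Fredholm of index zero, then
\[
|\mathcal V(\tilde v)-\mathcal V(v)|^{1-\beta}\leq C\|\mathcal V'(\tilde v)\|
\]
for some $\beta\in(0,\frac12]$ and all $\tilde v$ near $v$. This applies to $V$ on $\M_L$, which is a polynomial whose Hessian is a compact perturbation of $-\partial_x^2$.

\begin{Lemma}\label{l:phase}
Let $u$ solve \eqref{e:ch} and \eqref{e:per}, with all derivatives bounded and $\av{su-w}=sm$, where $w=(u_{xx}-G'(u))_x$. Then $u$ is a front, and $V(v_+)-V(v_-)=\frac1s\int_\R\av{w^2}\,\rmd\xi$.
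\end{Lemma}

\begin{proof}
The first two claims of Lemma \ref{l:E} hold with $a\equiv0$, no cutoff, and $V_\pm=V$. It remains to show that $U(\xi)$ converges as $\xi\to\pm\infty$. Put
\[
\delta(\xi)^2=E(\xi+1)-E(\xi-1)=\frac1s\int_{\xi-1}^{\xi+1}\av{w^2}.
\]
The function $w$ solves the linear equation $w_t+w_{xxxx}=(G''(u)w_x)_x$. By interior parabolic estimates, $w$ and each of its derivatives are $\rmO(\delta(\xi))$ on the line $x-st=\xi$. The same then holds for $u_t=-w_x$ and for $\theta_t=u_{txx}-G''(u)u_t$. In particular $\partial_\xi U=-u_t/s=\rmO(\delta)$, so it suffices to prove that $\delta$ is integrable.

Differentiation along the line is $\partial_x+s^{-1}\partial_t$. Hence $\theta=\av\theta+\rmO(\delta)$ on the line, and
\[
U_{xx}-G'(U)=\av\theta+\rmO(\delta),\qquad\av{G'(U)}=-\av\theta+\rmO(\delta).
\]
The function $\tilde U=U-\av w/s$ lies in $\M_L$, and the first relation gives $\|V'(\tilde U)\|=\rmO(\delta)$. The second gives
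\[
E=V(U)+\frac{\av{\theta w}}{s}-\frac{\av{u_t^2}}{2s^2}
=V(\tilde U)+\big(\av{G'(U)}+\av\theta\big)\frac{\av w}{s}+\rmO(\delta^2)
=V(\tilde U)+\rmO(\delta^2).
\]

Consider one of the two ends, and put $e(\xi)=|E(\xi)-E(\pm\infty)|$. The limit points of $\tilde U$ at this end form a compact set of critical points at the level $E(\pm\infty)$. So the {\L}ojasiewicz-Simon inequality holds near this set with a single $\beta$. Since $1/(1-\beta)\leq2$, we obtain $e(\xi)\leq C\delta(\xi)^{1/(1-\beta)}$ far enough out. The values $e(\xi-1)$ and $e(\xi+1)$ differ by $\delta(\xi)^2$ and enclose $e(\xi)$, so they obey the same bound. The mean value theorem now gives
\[
\delta(\xi)\leq C\,\big|e(\xi+1)^\beta-e(\xi-1)^\beta\big| .
\]
The right side is integrable, because $e^\beta$ is bounded and monotone.
\end{proof}

\section{Connecting orbits and degree theory}\label{s:3}

All three theorems rest on the following statement.

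\begin{Proposition}\label{p:main}
Let $s>0$, let $q$ be prime, and let $L=q\ell$. Let $v_+$ minimize $V$ on $\M_\ell$; if $v_+\equiv m$, assume that $L>L_{\min}$. Then there is a front with speed $s$ and period $L$ that invades $v_+$ and leaves $\up(\cdot;L/j)$ for some integer $1\leq j<q$.
\end{Proposition}

The only topological input is the next lemma, whose classical proof we recall in the Appendix.

\begin{Lemma}\label{l:deg}
Let $\gamma$ be a linear isometry of a real Hilbert space $X$ with $\gamma^q=\id$, $q$ prime, and let $X^\gamma$ be its fixed space. Let $B$ be an open ball centered in $X^\gamma$. Let $F:X\to X$ be continuous with precompact range, commute with $\gamma$, and have no fixed point on $\partial B$. Then
\[
\deg(\id-F,B)\equiv\deg\big((\id-F)|_{X^\gamma},B\cap X^\gamma\big)\pmod q .
\]
\end{Lemma}

\begin{proof}[Proof of Proposition \ref{p:main}]
\emph{Step 1: a direction of descent.} The form $Q(\psi)=\av{\psi_x^2+G''(v_+)\psi^2}$ takes a negative value on $L$-periodic functions of mean zero. For $v_+\equiv m$, take $\cos(2\pi x/L)$. Otherwise we use the standard nodal argument; compare \cite{CGS}. Place a maximum of $v_+$ at $0$, and let $\psi_0=v_+'$ on $[0,\ell]$ and $\psi_0=0$ on $[\ell,L]$. Then $\psi_0$ has mean zero and $Q(\psi_0)=0$. If $Q$ were nonnegative, $\psi_0$ would minimize it and would be $C^1$ by the Euler-Lagrange equation. But $\psi_0'$ jumps at $0$ by $v_+''(0)\neq0$.

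So there are a smooth $\psi$ and an $r_0>0$ such that $\phi_r=v_++r\psi\in\M_L$ satisfies
\[
V(\phi_r)<V(v_+)\qquad\text{for }0<r\leq r_0 .
\]

\emph{Step 2: the fixed point problem.} Consider \eqref{e:Q} with $\phi=\phi_r$, $0\leq r\leq r_0$, and denote its nonlinearity by $f_r$. Fix $R$ larger than $1$, than all $\|\phi_r\|_\infty$, and than the bound in Proposition \ref{p:ap}. The cutoff then has no effect on solutions. In particular, the limit points of $U(\xi)$ at $-\infty$ are equilibria with energy $E(-\infty)$.

Let $X$ be the Hilbert space of functions satisfying \eqref{e:per}, with squared norm $\int\rme^{-|\xi|}\av{u^2}\,\rmd\xi$. Define
\[
F_r(u)=m+\K f_r(\cdot,\cdot,u).
\]
The fixed points of $F_r$ are the solutions of \eqref{e:Q}. Since $f_r$ is bounded and Lipschitz in $(r,u)$, the map $(r,u)\mapsto F_r(u)$ is continuous by \eqref{e:conv} and dominated convergence. Its range is uniformly bounded and equicontinuous by Lemma \ref{l:reg}, hence precompact in $X$. The stationary function $v_+$ is a fixed point of $F_0$. We claim that
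\begin{equation}\label{e:low}
u=F_r(u),\quad(r,u)\neq(0,v_+)\qquad\Longrightarrow\qquad E(-\infty)<V(v_+).
\end{equation}
For $r>0$ this follows from \eqref{e:Eb}. If $r=0$ and $E(-\infty)\geq V(v_+)$, then $E$ is constant. By \eqref{e:E}, $w\equiv0$, and $u=v_+$ on a line where $a'>0$. As $u_t=-w_x=0$, we get $u=v_+$ everywhere.

\emph{Step 3: the degree.} The isometry $(\gamma u)(t,x)=u(t+T/q,x+\ell)$ satisfies $\gamma^q=\id$. It commutes with $F_0$, because $v_+$ is $\ell$-periodic and $x-st$ is unchanged. A fixed point of $F_0$ in $X^\gamma$ has $\ell$-periodic profiles. Their limit points lie in $\M_\ell$, and therefore $E(-\infty)\geq V(v_+)$. By \eqref{e:low}, the only fixed point of $F_0$ in $X^\gamma$ is $v_+$. Since $F_0$ has bounded range, the degree of $\id-F_0$ in $X^\gamma$ equals $1$ on large balls, and by excision on every ball centered at $v_+$.

Let $B$ be any ball in $X$ centered at $v_+$. Either $F_0$ has a fixed point on $\partial B$, or $\deg(\id-F_0,B)\equiv1\pmod q$ by Lemma \ref{l:deg}. In the second case, $F_r$ has a fixed point in $B$ for all small $r>0$. Shrinking $B$ and using \eqref{e:low}, we obtain solutions $u^n=F_{r_n}(u^n)$ with
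\[
u^n\to v_+\ \text{ in }X,\qquad E_n(-\infty)<V(v_+).
\]
Their derivatives are bounded uniformly in $n$, so the convergence is locally uniform.

\emph{Step 4: the front.} Let $\mathcal O$ be the set of translates of $v_+$. By Lemma \ref{l:eq}(i), there is $\rho>0$ such that every other equilibrium in $\M_L$ has distance at least $2\rho$ from $\mathcal O$ in the maximum norm. Put $d_n(\xi)=\operatorname{dist}(U^n(\xi),\mathcal O)$. Then $d_n\to0$ locally uniformly. On the other hand, $d_n(\xi)>\rho$ for $\xi$ near $-\infty$, since the limit points there are equilibria of lower energy. For large $n$, let $\xi_n$ be the largest $\xi\leq0$ with $d_n(\xi)=\rho$. Then $\xi_n\to-\infty$, and $d_n\leq\rho$ on $[\xi_n,0]$.

A subsequence of $u^n(t-\xi_n/s,x)$ converges locally with all derivatives to a function $u$. The quenching term vanishes in the limit, so $u$ satisfies the hypotheses of Lemma \ref{l:phase} and is a front. Moreover,
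\[
\operatorname{dist}(U(0),\mathcal O)=\rho,\qquad\operatorname{dist}(U(\xi),\mathcal O)\leq\rho\quad\text{for }\xi\geq0 .
\]
The invaded state therefore lies in $\mathcal O$, and after a translation in $x$ it is $v_+$. Since $U(0)$ is not an equilibrium, $w\not\equiv0$. So the state $v_-$ in the wake satisfies $V(v_-)<V(v_+)\leq V(m)$.

In particular, $v_-$ is not constant. Let $L/j$ be its minimal period. Then $v_-=\up(\cdot;L/j)$ by Lemma \ref{l:eq}(ii). If $j\geq q$, stretching $v_-$ to period $\ell$ would give an element of $\M_\ell$ with energy at most $V(v_-)<V(v_+)$. Hence $j<q$.
\end{proof}

\section{Critical decay and invasion fronts}\label{s:4}

In this section $s=s_\lin$, $\omega=\omega_\lin$ and $L=L_\lin$.

\begin{Lemma}\label{l:roots}
In the strip $-\eta_\lin\leq\Re\nu\leq0$, we have $\lambda(\nu)\in\rmi\omega\Z$ only at $\nu=0$, $\nu_\lin$ and $\bar\nu_\lin$. The last two roots are at most double.
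\end{Lemma}

\begin{proof}
By scaling and conjugation we may take $\alpha=1$ and $\nu=-\eta+\rmi\kappa$ with $\kappa\geq0$. Then
\[
\Re\lambda=\Delta(\eta)-\big(\kappa^2-\tfrac12-3\eta^2\big)^2,\qquad
\Delta(\eta)=\tfrac14-s\eta+2\eta^2+8\eta^4 .
\]
The function $\Delta$ is strictly convex, and by \eqref{e:lin} it has a double zero at $\eta_\lin$. Also $\Re\lambda<0$ when $\kappa=0<\eta$. So the set $\Re\lambda=0$ consists of the two arcs
\[
\kappa^2=\tfrac12+3\eta^2\pm\sqrt{\Delta(\eta)},\qquad0\leq\eta\leq\eta_\lin ,
\]
which join $\nu=\rmi$ and $\nu=0$ to $\nu_\lin$. In their interiors $\partial_\kappa\Re\lambda\neq0$, and hence $\lambda'(\nu)\neq0$. Thus $\Im\lambda$ is strictly monotone along each arc. It runs from $s$ to $\omega$ on the first and from $0$ to $\omega$ on the second. By \eqref{e:k}, $\omega<s<2\omega$, so it is a multiple of $\omega$ only at $0$ and $\nu_\lin$. Finally, $\lambda''(\nu_\lin)=-2-12\nu_\lin^2$ is not real, and so is nonzero.
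\end{proof}

\begin{Lemma}\label{l:decay}
Every front with speed $s_\lin$ and period $L_\lin$ that invades $m$ satisfies \eqref{e:decay}.
\end{Lemma}

\begin{proof}
The function $v=u-m$ solves \eqref{e:L} with $c=\alpha$ and $f=3mv^2+v^3$. Here the average in \eqref{e:L} is zero because it is constant and vanishes at $+\infty$. The poles of $\hat K_j$ are the nonzero roots of $\lambda(\nu)=\rmi j\omega$. So by Lemma \ref{l:roots}, Lemma \ref{l:green} applies with $\eta=\eta_\lin$.

The function $n(\xi)=\|v[\xi]\|_{H^1}$ is bounded, tends to zero at $+\infty$, and controls $\sup|v[\xi]|$. Since $H^1$ is an algebra,
\begin{equation}\label{e:n}
n\leq C\,h*n^2 .
\end{equation}
Put $\mu=\frac34\eta_\lin$ and $g_N(\xi)=\min\{\rme^{\mu\xi},N\}$. Then $g_N(\xi)\leq g_N(\zeta)\max\{1,\rme^{\mu(\xi-\zeta)}\}$. So \eqref{e:n} gives $\sup g_Nn\leq C_2\sup g_Nn^2$, with $C_2$ independent of $N$. Choose $\xi_0$ such that $C_2n\leq\frac12$ on $[\xi_0,\infty)$. Absorbing this part, we get $\sup g_Nn\leq C_2\rme^{\mu\xi_0}\|n\|_\infty^2$. Letting $N\to\infty$ yields $n\leq C\rme^{-\mu\xi}$. Now \eqref{e:n} gives
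\[
n(\xi)\leq C(1+|\xi|)\rme^{-\eta_\lin\xi}\int_\R(1+|\zeta|)\rme^{\eta_\lin\zeta}n(\zeta)^2\,\rmd\zeta ,
\]
and the integral is finite because $2\mu>\eta_\lin$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
Since $L>L_{\min}$, Proposition \ref{p:main} applies with $v_+=m$ and $q=2$. Necessarily $j=1$, and Lemma \ref{l:decay} gives the decay.

It remains to check the two sufficient conditions. If $m^2\leq2/9$, then $1-m^2\leq\frac73\alpha<(2k_\lin)^2$ by \eqref{e:k}, and Lemma \ref{l:eq}(iii) applies. If $m$ and $\up(\cdot;L)$ are the only equilibria in $\M_L$, then $m$ is the only one in $\M_{L/2}$, and so it is the minimizer there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
By Lemma \ref{l:eq}(iii), $m$ minimizes $V$ on $\M_{L/q}$ for a large prime $q$. Proposition \ref{p:main} gives a front $u^1$ that invades $m$ and leaves $v_1=\up(\cdot;L/j_1)$. It satisfies \eqref{e:decay} by Lemma \ref{l:decay}.

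Suppose that we have reached $v_i=\up(\cdot;L/j_i)$ with $j_i>1$. Apply Proposition \ref{p:main} to $v_i$, with $\ell=L/j_i$ and a prime $q$ dividing $j_i$. The resulting front $u^{i+1}$ has speed $s$ and period $qL/j_i$. This period divides $L$, so $u^{i+1}$ also satisfies \eqref{e:per} with period $L$. It leaves $v_{i+1}=\up(\cdot;L/j_{i+1})$, where $j_{i+1}=jj_i/q<j_i$. After finitely many steps we arrive at $j_N=1$. This is a critical invasion front if $N=1$, and a split invasion front otherwise.
\end{proof}

\section{Coarsening fronts}\label{s:5}

\begin{proof}[Proof of Theorem \ref{t:3}]
Apply Proposition \ref{p:main} with $q=2$. Then $j=1$, so the front leaves $\up(\cdot;2\ell)$.
\end{proof}

The state in the wake is again a nonconstant minimizer. The theorem can therefore be iterated, which gives the cascade of period-doubling fronts noted in \cite{Sch}.

\section{Discussion}\label{s:6}

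In this approach, the primary front of Theorem \ref{t:1} and the coarsening front of Theorem \ref{t:3} are the same case, $q=2$, of one statement. In each, the invaded state is a minimizer at half the period of the front. The linear spreading speed matters only for the rate of decay.

We have not excluded split fronts for masses beyond those in Theorem \ref{t:1}. The conjecture of \cite{Sch} that a critical invasion front exists for every spinodal mass is thus not settled here. For periods at which a pattern and the constant state are both stable, Theorem \ref{t:3} covers the pattern only if its energy does not exceed $V(m)$. The argument gives no information on the uniqueness or stability of the fronts.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{l:eq}]
(i) By Proposition \ref{p:gn}, minimal periods are bounded below, and each occurs at most twice on the branch. A nonconstant equilibrium in $\M_\ell$ has minimal period $\ell/j$ for an integer $j$.

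(ii) Rescaled to period one, the energy is $\int_0^1\big(\frac1{2\ell^2}v_z^2+G(v)\big)\rmd z$. Equilibria are critical points, so along the branch $\rmd V=-\ell^{-1}\av{v_x^2}\,\rmd\ell$. Hence $V>V(m)$ on the initial part of the branch, if any, where the period decreases. It follows that, up to translation, at most one equilibrium of minimal period $\ell$ has $V<V(m)$.

Minimizers of $V$ on $\M_\ell$ exist by the direct method. If the minimum is below $V(m)$, they are nonconstant. They then have minimal period $\ell$, since otherwise stretching would lower their energy. This proves the first claim. For $\ell>L_{\min}$, the minimum is below $V(m)$, as the functions $m+\varepsilon\cos(2\pi x/\ell)$ show.

(iii) For $\psi$ of mean zero,
\[
V(m+\psi)-V(m)=\tfrac12\av{\psi_x^2-(1-m^2)\psi^2}+\tfrac14\av{\psi^2(\psi+2m)^2},
\]
and Wirtinger's inequality applies to the first term.
\end{proof}

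\begin{proof}[Proof of Lemma \ref{l:deg}]
Compose $F$ with the orthogonal projection onto a large finite-dimensional invariant subspace, approximate by a smooth map, and average over the group. Neither degree changes. So we may assume that $\dim X<\infty$ and that $g=\id-F$ is smooth.

After adding to $g$ a small constant vector in $X^\gamma$, the zeros of $g|_{X^\gamma}$ in $B$ are regular, by Sard's theorem. At these zeros $Dg$ commutes with $\gamma$, so it splits into blocks on $X^\gamma$ and $(X^\gamma)^\perp$. Adding a small multiple of the projection onto $(X^\gamma)^\perp$ makes the second blocks invertible. For odd $q$ they have positive determinant. Indeed, the generalized eigenspace of a real eigenvalue is invariant under $\gamma$, which has no real eigenvalue there, and so it has even dimension. For $q=2$ signs do not matter. Thus the zeros in $X^\gamma$ contribute the same amount to both degrees, modulo $q$.

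The remaining zeros form a compact set on which $\Z_q$ acts freely. By Sard's theorem, a small equivariant perturbation supported near this set makes them regular. They then come in orbits of $q$ points with equal signs, and contribute a multiple of $q$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AHS} M. Avery, M. Holzer, and A. Scheel. \emph{Selection mechanisms in front invasion.} arXiv:2512.07764.

\bibitem{BBV} B. Bakker, J. B. van den Berg, and R. Vandervorst. \emph{A Floer homology approach to travelling waves in reaction-diffusion equations on cylinders.} arXiv:1702.00772.

\bibitem{BNS} H. Berestycki, B. Nicolaenko, and B. Scheurer. \emph{Traveling wave solutions to combustion models and their singular limits.} SIAM J. Math. Anal. \textbf{16} (1985), 1207--1242.

\bibitem{CGS} J. Carr, M. E. Gurtin, and M. Slemrod. \emph{Structured phase transitions on a finite interval.} Arch. Rational Mech. Anal. \textbf{86} (1984), 317--351.

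\bibitem{CE} P. Collet and J.-P. Eckmann. \emph{The existence of dendritic fronts.} Comm. Math. Phys. \textbf{107} (1986), 39--92.

\bibitem{DH} E. N. Dancer and P. Hess. \emph{Stability of fixed points for order-preserving discrete-time dynamical systems.} J. Reine Angew. Math. \textbf{419} (1991), 125--139.

\bibitem{EW} J.-P. Eckmann and C. E. Wayne. \emph{Propagating fronts and the center manifold theorem.} Comm. Math. Phys. \textbf{136} (1991), 285--307.

\bibitem{FM} P. M. N. Feehan and M. Maridakis. \emph{{\L}ojasiewicz-Simon gradient inequalities for analytic and Morse-Bott functions on Banach spaces.} J. Reine Angew. Math. \textbf{765} (2020), 35--67; arXiv:1510.03817.

\bibitem{FSV} B. Fiedler, A. Scheel, and M. I. Vishik. \emph{Large patterns of elliptic systems in infinite cylinders.} J. Math. Pures Appl. \textbf{77} (1998), 879--907.

\bibitem{Fl} A. Floer. \emph{Symplectic fixed points and holomorphic spheres.} Comm. Math. Phys. \textbf{120} (1989), 575--611.

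\bibitem{GS} R. Goh and A. Scheel. \emph{Hopf bifurcation from fronts in the Cahn-Hilliard equation.} arXiv:1407.2638.

\bibitem{GN1} M. Grinfeld and A. Novick-Cohen. \emph{Counting stationary solutions of the Cahn-Hilliard equation by transversality arguments.} Proc. Roy. Soc. Edinburgh Sect. A \textbf{125} (1995), 351--370.

\bibitem{GN2} M. Grinfeld and A. Novick-Cohen. \emph{The viscous Cahn-Hilliard equation: Morse decomposition and structure of the global attractor.} Trans. Amer. Math. Soc. \textbf{351} (1999), 2375--2406.

\bibitem{KZ} M. A. Krasnosel'ski\u{\i} and P. P. Zabre\u{\i}ko. \emph{Geometrical Methods of Nonlinear Analysis.} Springer, 1984.

\bibitem{Ma} S. Ma. \emph{Traveling wavefronts for delayed reaction-diffusion systems via a fixed point theorem.} J. Differential Equations \textbf{171} (2001), 294--314.

\bibitem{MS} R. Monteiro and A. Scheel. \emph{Phase separation patterns from directional quenching.} arXiv:1609.05760.

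\bibitem{Nu} R. D. Nussbaum. \emph{Some generalizations of the Borsuk-Ulam theorem.} Proc. London Math. Soc. (3) \textbf{35} (1977), 136--158.

\bibitem{vS} W. van Saarloos. \emph{Front propagation into unstable states.} Phys. Rep. \textbf{386} (2003), 29--222.

\bibitem{Sch06} A. Scheel. \emph{Coarsening fronts.} Arch. Ration. Mech. Anal. \textbf{181} (2006), 505--534.

\bibitem{Sch} A. Scheel. \emph{Spinodal decomposition and coarsening fronts in the Cahn-Hilliard equation.} arXiv:1210.4444 (2012).

\bibitem{Si} L. Simon. \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems.} Ann. of Math. \textbf{118} (1983), 525--571.

\end{thebibliography}

\end{document}
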